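# Regular foliations of large rank on manifolds of Fano type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Touzet conjectured that a regular foliation on a rationally connected projective manifold comes from a smooth morphism. We prove this when the manifold $X$ is of Fano type and the rank of the foliation is at least the dimension of the stable base locus of every movable divisor on $X$. This covers all ranks if $X$ has no small contraction. The proof rests on a vanishing theorem for the canonical bundle of a distribution. The general conjecture is not settled here.

## 1. Introduction

Let $X$ be a rationally connected complex projective manifold and let $\mathscr F\subset T_X$ be an involutive subbundle. A conjecture of Touzet, stated in [Dru17], predicts that $\mathscr F$ is the relative tangent bundle of a smooth morphism. For surfaces this follows from Brunella's classification [Bru97]. Druel [Dru17] proved it when $-K_X$ is nef and big, and Figueredo [Fig23] treated foliations of codimension one on threefolds with $-K_X$ nef. More recently, Druel, Pereira, Pym and Touzet [DPPT26] obtained an analogue of Druel's theorem for mildly singular foliations of codimension one. We refer to [FMST26] for the situation in positive characteristic.

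In this paper we drop the nefness of $-K_X$. A normal projective variety $X$ is *of Fano type* if there is an effective $\mathbb Q$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. On such a manifold, the determinant of the normal bundle of a regular foliation need not be nef, so Bott's vanishing theorem no longer bounds its Kodaira dimension directly.

Call a $\mathbb Q$-divisor $M$ *movable* if its stable base locus $\mathbf B(M)$ has codimension at least two. With the convention $\dim\emptyset=-1$, set
$$b(X):=\max\{\dim \mathbf B(M)\mid M \text{ movable}\}.$$

**Theorem A.** *Let $X$ be a projective manifold of Fano type and let $\mathscr F$ be a foliation of rank $r$ on $X$, with $0<r<\dim X$. Assume that*
$$\dim\operatorname{Sing}\mathscr F\le r-2\qquad\text{and}\qquad b(X)\le r.$$
*Then $\mathscr F$ is algebraically integrable and the closure of a general leaf is rationally connected. If $\mathscr F$ is regular, then it is induced by a smooth morphism.*

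If $X$ has no small extremal contraction, then movable divisors are nef, hence semiample, and $b(X)=-1$.

**Corollary.** *Touzet's conjecture holds in every rank on projective manifolds of Fano type without small extremal contractions.*

Our second result does not require integrability. A *distribution* is a saturated subsheaf $\mathscr F\subset T_X$. Its singular set is the locus where $\mathscr N:=T_X/\mathscr F$ is not locally free, and $K_{\mathscr F}:=K_X+c_1(\mathscr N)$.

**Theorem B.** *Let $X$ be a projective manifold of Fano type and let $\mathscr F$ be a distribution of rank $r>0$ and corank $q>0$ with $\dim\operatorname{Sing}\mathscr F\le r-1$. Then one of the following holds.*

1. *$\kappa(\det\mathscr N)=q$, and $\mathscr F$ is the foliation induced by a rational map with rationally connected general fibers.*
2. *$\kappa(\det\mathscr N)>q$, and $H^r(X,\mathscr O_X(K_{\mathscr F}))=0$.*

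### Strategy of proof of Theorems A and B

There are two steps.

• We run a minimal model program for $\det\mathscr N$. The twisted $q$-form defining $\mathscr F$ becomes a reflexive form on a klt variety, to which the extension theorem of [GKKP11] applies. This shows that the negative part of $\det\mathscr N$ has trivial multiplier ideal away from $\operatorname{Sing}\mathscr F$, and that its divisorial components are invariant, cf. Proposition 3.2. Theorem B then follows from Kawamata–Viehweg vanishing. Pull-backs of reflexive forms were used to compare birational models of a foliation by Druel, Guenancia and Păun in [DGP24, §4].

• We combine Theorem B with Bott's partial connection. In case (2), the movable part $M$ of $\det\mathscr N$ satisfies $M^q\cdot S=0$ for every smooth projective $q$-dimensional $S\subset X$ avoiding $\operatorname{Sing}\mathscr F$. This is one degree better than Bott's theorem, and it is impossible if $\dim\mathbf B(M)\le r$. The idea of playing Bott's theorem against the positivity of $\det\mathscr N$ is that of [Dru17].

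### Some remarks about Theorem A

• The Corollary applies to manifolds of any dimension whose anticanonical class is not nef. Examples are the bundles $\mathbb P(\mathscr O_Y\oplus\mathscr O_Y(e))$, with $e\gg0$, over Fano manifolds $Y$ of Picard number one, and products of these.

• Theorem A falls short of Touzet's conjecture, even for manifolds of Fano type. It leaves open the case where some movable divisor has a stable base locus of dimension greater than $r$.

## 2. Preliminaries

### 2.1. Results from the literature

**Theorem 2.1** ([BCHM10, Cor. 1.3.2], [PS09, Lem. 2.8]). *Let $X$ be a $\mathbb Q$-factorial variety of Fano type and let $D$ be a divisor on $X$. There exist a birational contraction $\phi\colon X\dashrightarrow X'$, with $X'$ $\mathbb Q$-factorial of Fano type, and a surjective morphism $g\colon X'\to T$ with connected fibers onto a normal projective variety, such that $D':=\phi_*D$ satisfies one of the following.*

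(a) *$D'$ is $\mathbb Q$-linearly equivalent to the pull-back of an ample $\mathbb Q$-divisor on $T$.*

(b) *$\dim T<\dim X$ and $-D'$ is $g$-ample.*

*Moreover, on a common resolution $p\colon W\to X$, $p'\colon W\to X'$, one has*
$$p^*D=p'^*D'+E\tag{2.1}$$
*with $E$ effective and $p'$-exceptional. In particular, $\kappa(D)=\dim T$ in case* (a).

We write $\Omega_V^{[j]}$ for the sheaf of reflexive $j$-forms on a normal variety $V$.

**Theorem 2.2** ([GKKP11, Thms. 1.4, 5.1 and 7.2]). *Let $V$ be a klt variety.*

1. *Reflexive differential forms on $V$ pull back to regular forms on any resolution.*
2. *If $V$ is projective and rationally connected, then $H^0(V,\Omega_V^{[j]})=0$ for $j>0$.*
3. *If $V$ is projective and $B$ is a $\mathbb Q$-Cartier Weil divisor with $\mathscr O_V(B)\subset\Omega_V^{[j]}$, then $\kappa(B)\le j$.*

Varieties of Fano type are rationally connected [Zha06]. Being klt and being of Fano type are both preserved by quasi-étale covers [KM98, Prop. 5.20].

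Finally, we use Kawamata–Viehweg vanishing in the following form [EV92, §5]. Let $P$ be a semiample $\mathbb Q$-divisor on a projective manifold $W$, whose fractional part has simple normal crossing support. Then
$$H^i(W,\mathscr O_W(K_W+\lceil P\rceil))=0\quad\text{for } i>\dim W-\kappa(P).\tag{2.2}$$
The higher direct images of this sheaf under any birational morphism onto a projective variety vanish as well.

### 2.2. Twisted forms on varieties of Fano type

**Lemma 2.3.** *Let $G$ be a klt variety of Fano type with $\dim G>0$. Let $B$ be a $\mathbb Q$-Cartier Weil divisor which is either ample or $\mathbb Q$-linearly trivial. If there is a non-zero map $\mathscr O_G(B)\to\Omega_G^{[j]}$, then $B\sim_{\mathbb Q}0$ and $j=0$.*

*Proof.* If $B$ is ample, then $j=\dim G$ by Theorem 2.2(3). So $K_G-B$ is linearly equivalent to an effective divisor. This is absurd, since $-K_G$ is big.

Hence $B\sim_{\mathbb Q}0$. The associated cyclic cover $G_1\to G$ is quasi-étale, so $G_1$ is klt and rationally connected. It carries a non-zero reflexive $j$-form, and Theorem 2.2(2) gives $j=0$. ∎

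## 3. The determinant of the normal sheaf

### 3.1. Set-up

Let $X$ be a projective manifold of Fano type of dimension $n$. Let $\mathscr F$ be a distribution of rank $r>0$ and corank $q=n-r>0$, and set $X^\circ:=X\setminus\operatorname{Sing}\mathscr F$.

Choose a non-zero rational section $\eta$ of $\det\mathscr N^*\subset\Omega_X^q$, and let $-D$ be its divisor. Then $\mathscr O_X(D)\simeq\det\mathscr N$, and $\mathscr F$ is the kernel of the rational $q$-form $\eta$. If $f$ is a local equation of $D$, then $f\eta$ is a regular form with no zero on $X^\circ$.

We apply Theorem 2.1 to $D$ and keep its notation. We may assume that $E$ has simple normal crossing support. Since $\phi^{-1}$ contracts no divisor, $\eta$ defines a non-zero map
$$\mathscr O_{X'}(-D')\longrightarrow\Omega_{X'}^{[q]}.\tag{3.1}$$

### 3.2. The outcome of the minimal model program

**Proposition 3.1.** *Case* (a) *of Theorem 2.1 holds, and $\dim T\ge q$. If $\dim T=q$, then $\mathscr F$ is induced by $g\circ\phi$, whose general fibers are rationally connected.*

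*Proof.* There is nothing to prove if $\dim T=n$. Otherwise, let $G=g^{-1}(t)$ be a general fiber. It is klt and of Fano type by adjunction, hence rationally connected. The complement of $G^\circ:=G\cap X'_{\rm reg}$ in $G$ has codimension at least two, and $g$ is smooth along $G^\circ$.

The bundle $\Omega^q_{X'}|_{G^\circ}$ therefore has an increasing filtration whose $j$-th graded piece is
$$\Omega^j_{G^\circ}\otimes\textstyle\bigwedge^{q-j}T^*_{T,t}.$$
Let $j$ be the smallest index such that the restriction of (3.1) to $G^\circ$ lands in the $j$-th step. Projecting to the graded piece gives a non-zero map $\mathscr O_G(-D'|_G)\to\Omega_G^{[j]}$. Lemma 2.3 excludes case (b) and shows that $j=0$.

Thus $\eta$ is a rational section of $g^*\Omega_T^q$, and $\dim T\ge q$. If equality holds, then at a general point the kernel of $\eta$ is the tangent space to the fiber of $g$. ∎

### 3.3. The negative part

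For a prime divisor $\Gamma\subset W$, let $a(\Gamma)$ be its coefficient in $E$. Let $A(\Gamma):=1+\operatorname{mult}_\Gamma K_{W/X}$ be its log discrepancy over $X$.

**Proposition 3.2.** *Let $\Gamma\subset W$ be a prime divisor such that $p(\Gamma)$ meets $X^\circ$.*

1. *One has $a(\Gamma)<A(\Gamma)$.*
2. *If $p(\Gamma)$ is a divisor and $a(\Gamma)>0$, then $\mathscr F$ is tangent to $p(\Gamma)$.*

*Proof.* Write $a=a(\Gamma)$.

**Step 1. Construction of a regular form.**

Choose an open set $V\subset X'$ meeting $p'(\Gamma)$ on which $D'$ is $\mathbb Q$-linearly trivial. Let $\nu\colon V_1\to V$ be the associated cyclic cover. It is quasi-étale, so $V_1$ is klt. Moreover $\nu^*D'=\operatorname{div}(h)$ for some rational function $h$ on $V_1$. By (3.1), the form $h\,\nu^*\eta$ is a section of $\Omega^{[q]}_{V_1}$.

Take a resolution $W_1\to V_1$ such that the induced map $\rho\colon W_1\to p'^{-1}(V)$ is a morphism. It is proper, surjective and generically finite. Set $\mu:=p\circ\rho$. By Theorem 2.2(1), the form
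$$\xi:=h\,\mu^*\eta$$
is regular on $W_1$.

Let $\Gamma_1\subset W_1$ be a prime divisor dominating $\Gamma$, and let $e$ be the ramification index of $\rho$ along it. Let $f$ be an equation of $D$ near the generic point of $p(\Gamma)$, and put $\eta_0:=f\eta$. By (2.1),
$$\xi=u\,\mu^*\eta_0,\qquad\text{where } u=h/\mu^*f\ \text{ and }\ \operatorname{ord}_{\Gamma_1}u=-ea.\tag{3.2}$$

**Step 2. Proof of (1).**

The form $\eta_0$ does not vanish at the generic point of $p(\Gamma)$. Near this point there is thus a regular $r$-form $\beta$ such that $\eta_0\wedge\beta$ generates $\mathscr O_X(K_X)$. The form $\mu^*(\eta_0\wedge\beta)$ has order $eA(\Gamma)-1$ along $\Gamma_1$. Since $\xi\wedge\mu^*\beta$ is regular at the generic point of $\Gamma_1$, formula (3.2) yields
$$-ea+eA(\Gamma)-1\ge0 .$$
Hence $a<A(\Gamma)$.

**Step 3. Proof of (2).**

Suppose that $p(\Gamma)$ is a divisor to which $\mathscr F$ is not tangent. At a general point, its tangent space surjects onto $\mathscr N$. So the pull-back of $\eta_0$ to $p(\Gamma)$ is non-zero, and so is its further pull-back to $\Gamma_1$. In particular $\mu^*\eta_0$, viewed as a section of $\Omega^q_{W_1}$, does not vanish along $\Gamma_1$. As $\xi$ is regular, (3.2) gives $a\le0$. ∎

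### 3.4. Proof of Theorem B

By Proposition 3.1, we have $\kappa(D)=\dim T\ge q$, and equality gives case (1). Assume that $\kappa(D)>q$.

The $\mathbb Q$-divisor $P:=p'^*D'=p^*D-E$ is semiample with $\kappa(P)>q$, and $\lceil P\rceil=p^*D-\lfloor E\rfloor$. Consider the ideal sheaf
$$\mathscr J:=p_*\mathscr O_W(K_{W/X}-\lfloor E\rfloor)\subset\mathscr O_X .$$
We have $r>n-\kappa(P)$. So (2.2) and the vanishing of higher direct images give
$$H^r(X,\mathscr O_X(K_X+D)\otimes\mathscr J)=H^r(W,\mathscr O_W(K_W+\lceil P\rceil))=0 .$$

By Proposition 3.2(1), the divisor $K_{W/X}-\lfloor E\rfloor$ is effective over $X^\circ$. Hence $\mathscr O_X/\mathscr J$ is supported in $\operatorname{Sing}\mathscr F$, which has dimension less than $r$. It follows that $H^r(X,\mathscr O_X(K_X+D))=0$. ∎

## 4. Proof of Theorem A

We keep the notation of §3.1 and assume from now on that $\mathscr F$ is a foliation. Set
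$$M:=p_*p'^*D'=D-p_*E .$$
The divisor $p'^*D'$ is semiample, and $p$ is an isomorphism over the complement of a subset of codimension at least two. So $M$ is movable and $\kappa(M)\ge\dim T$.

The next lemma is Bott's argument [Bot70], applied to $M$.

**Lemma 4.1.** *The class $c_1(M)^q\in H^q(X^\circ,\Omega^q_{X^\circ})$ lies in the image of $H^q(X^\circ,\mathscr O_{X^\circ}(-D))$.*

*Proof.* On $X^\circ$ we have an exact sequence of vector bundles
$$0\to\mathscr N^*\to\Omega^1_{X^\circ}\to\mathscr F^*\to0,$$
and $\bigwedge^q\mathscr N^*\simeq\mathscr O_{X^\circ}(-D)$. It is thus enough to show that $c_1(M)$ lifts to $H^1(X^\circ,\mathscr N^*)$, or equivalently that it maps to zero in $H^1(X^\circ,\mathscr F^*)$. A line bundle has this property if it admits a partial connection along $\mathscr F$.

For a local section $v$ of $\mathscr F$, the Lie derivative $L_v$ preserves $\bigwedge^q\mathscr N^*$. Its action there is $\mathscr O$-linear in $v$, because contraction with $v$ kills $\bigwedge^q\mathscr N^*$. This is a partial connection on $\mathscr O(-D)$.

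Let $C$ be a component of $p_*E$. By Proposition 3.2(2), local sections of $\mathscr F$ preserve the ideal of $C$. This gives a partial connection on $\mathscr O(-C)$. As $M$ is a rational combination of $D$ and of such divisors $C$, the lemma follows. ∎

*Proof of Theorem A.* We first show that case (2) of Theorem B cannot occur. Suppose that it does, so that $\kappa(M)>q$.

By Serre duality, $H^q(X,\mathscr O_X(-D))=0$. The set $\operatorname{Sing}\mathscr F$ has codimension at least $q+2$, so the local cohomology of a line bundle along it vanishes in degrees at most $q+1$. Therefore $H^q(X^\circ,\mathscr O_{X^\circ}(-D))=0$. Lemma 4.1 now gives
$$c_1(M)^q=0\quad\text{in } H^q(X^\circ,\Omega^q_{X^\circ}).\tag{4.1}$$

Let $S\subset X$ be the intersection of $r$ general members of a very ample linear system. It is a projective manifold of dimension $q$ contained in $X^\circ$. By (4.1),
$$(M|_S)^q=0 .$$

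On the other hand, $\dim\mathbf B(M)\le b(X)\le r$. So $S\cap\mathbf B(M)$ is finite and $M|_S$ is nef. For $m$ sufficiently divisible, the rational map defined by $|mM|$ has generic rank greater than $q$. As $S$ is general, the restriction of this map to $S$ is generically finite. Hence $M|_S$ is nef and big, and $(M|_S)^q>0$. This is a contradiction.

Case (1) of Theorem B thus holds, which proves the first assertion.

Assume finally that $\mathscr F$ is regular. The Zariski closure of a general leaf is an irreducible invariant subvariety of dimension $r$, so it is itself a leaf. This leaf is compact and rationally connected. By [Hör07, Cor. 2.11], a regular foliation on a projective manifold with such a leaf is the relative tangent bundle of a smooth morphism. This completes the proof of Theorem A. ∎

## References

[BCHM10] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).

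[Bot70] R. Bott, *On a topological obstruction to integrability*, Proc. Sympos. Pure Math. 16, Amer. Math. Soc., 1970.

[Bru97] M. Brunella, *Feuilletages holomorphes sur les surfaces complexes compactes*, Ann. Sci. École Norm. Sup. 30 (1997).

[DGP24] S. Druel, H. Guenancia, M. Păun, *A decomposition theorem for $\mathbb Q$-Fano Kähler–Einstein varieties*, C. R. Math. Acad. Sci. Paris 362 (2024).

[DPPT26] S. Druel, J. V. Pereira, B. Pym, F. Touzet, *Bondal's conjecture in dimension five*, arXiv:2606.03424.

[Dru17] S. Druel, *Regular foliations on weak Fano manifolds*, Ann. Fac. Sci. Toulouse Math. 26 (2017).

[EV92] H. Esnault, E. Viehweg, *Lectures on vanishing theorems*, Birkhäuser, 1992.

[Fig23] J. P. Figueredo, *Codimension one regular foliations on rationally connected threefolds*, Bull. Braz. Math. Soc.

[FMST26] T. Fassarella, W. Mendson, J. P. dos Santos, F. Touzet, *Foliations with small singular set in arbitrary characteristic*, arXiv:2607.18571.

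[GKKP11] D. Greb, S. Kebekus, S. Kovács, T. Peternell, *Differential forms on log canonical spaces*, Publ. Math. IHÉS 114 (2011).

[Hör07] A. Höring, *Uniruled varieties with split tangent bundle*, Math. Z. 256 (2007).

[KM98] J. Kollár, S. Mori, *Birational geometry of algebraic varieties*, Cambridge University Press, 1998.

[PS09] Yu. Prokhorov, V. Shokurov, *Towards the second main theorem on complements*, J. Algebraic Geom. 18 (2009).

[Zha06] Q. Zhang, *Rational connectedness of log $\mathbb Q$-Fano varieties*, J. Reine Angew. Math. 590 (2006).
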